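\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Proof}{\noindent \textbf{Proof.}\hspace{0.4cm}}
\newcommand{\QED}{\hspace{0.4cm}\textbf{QED}\vspace{0.2cm}}

\begin{document}

\title{{\LARGE \textbf{Averaging over Rough Fluid Motions: The Sharp H\"{o}lder
Threshold for the Euler Expansion Formula and the Reynolds Transport Theorem}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler expansion formula and the Reynolds transport theorem are studied for
3-dimensional fluid motions whose velocity, flow map and inverse flow map are
H\"{o}lder continuous with exponents $\alpha $, $\beta $ and $\gamma $. Both
statements are proved for $\alpha >\min \{2/\beta -2,1-\gamma \}$, and both are
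shown to fail whenever the reverse strict inequality holds. Below this
threshold every smooth compactly supported motion is approximated, together
with its Jacobian, by motions whose expansion scalar vanishes identically. The
same threshold governs the commutation rule used for averaging Newtonian
cosmologies.
\end{abstract}

\section{Introduction}

Averages over comoving regions of a Newtonian universe \cite{BE} rest on two
kinematic facts. The Euler expansion formula identifies the divergence $\theta $
of the velocity with the relative rate of change of volume. The Reynolds
transport theorem converts differential balance laws into laws for moving
regions. Zalaletdinov \cite{Zala} presents both for thrice differentiable
motions and derives from them the balance equations of fluid mechanics, in
preparation for averaging turbulent cosmological flows. Inviscid turbulence,
however, is modelled by velocities which are only H\"{o}lder continuous, and
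the classical proofs do not apply to them.

This paper determines how much regularity is needed. Let the velocity, the flow
map and its inverse have the spatial H\"{o}lder exponents $\alpha ,\beta ,\gamma
\in (0,1)$, and put
\begin{equation}
\alpha _{c}=\min \left\{ \frac{2}{\beta }-2,\;1-\gamma \right\} .
\label{critical}
\end{equation}
There are three results.

(i) If $\alpha >\alpha _{c}$, the transport theorem holds for every bounded Borel
region and every locally bounded quantity obeying a balance law. The expansion
formula holds whenever $\theta $ is locally bounded (Theorems \ref{t-reynolds}
and \ref{t-euler}).

(ii) If $\alpha <\alpha _{c}$, both statements are false. Every smooth compactly
supported motion can be followed arbitrarily closely, and its final state
reached exactly, by a motion with $\theta =0$ at every point and every instant
(Theorem \ref{t-flexible}).

(iii) The expansion scalar determines the scale factor of a comoving region if
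$\alpha >\alpha _{c}$. If $\alpha <\alpha _{c}$, the two can be prescribed
independently, up to an arbitrarily small error (Corollaries \ref{c-average}
and \ref{c-hubble}).

The main contribution is (ii). On the threshold $\alpha =\alpha _{c}$ itself,
(i) is proved for velocities with modulus of continuity $o(\varepsilon ^{\alpha
})$. The remaining case of modulus $O(\varepsilon ^{\alpha _{c}})$ is not
decided here.

Chapter 2 reviews earlier work, and Chapter 3 defines rough motions. Chapters 4
and 5 prove the transport theorem and the expansion formula. Chapters 6 and 7
show how a compression can be replaced by incompressible mixing and
compressions of a much smaller scale. Chapter 8 iterates this replacement to
prove (ii). Chapter 9 treats cosmological averages and the physical status of
the results.

The following notation is used. Space is $E^{3}$ with Cartesian coordinates
$\{x^{i}\}$ and basis vectors $e_{i}$, and time runs over $[0,1]$. The volume of
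a set $\Sigma $ is $|\Sigma |$, and $Q_{r}=(-r,r)^{3}$, $Q=Q_{1}$. The $C^{k}$
norm is $\Vert \cdot \Vert _{k}$, the Lipschitz constant is $\Lip$, and smooth
means $C^{\infty }$. A product of maps is their composition. The Jacobian of a
diffeomorphism $S$ is $J_{S}=\det \nabla S$, and $S$ is supported in a set if it
is the identity outside a compact subset of that set.

\section{Approaches to the Kinematics of Rough Flows}

The existing extensions of the transport theorem go in two directions. The
first weakens the velocity. DiPerna and Lions \cite{DL} and Ambrosio \cite{Amb}
construct flows of Sobolev and $BV$ fields with bounded divergence, and Soga
\cite{Soga} proves the transport theorem for the Sobolev flows. Bothe and
K\"{o}hne \cite{BK} allow the velocity to jump across an interface. In these
works the velocity has one derivative, at least as a measure. The second
direction weakens the region. Seguin and Fried \cite{SF} treat irregular
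evolving domains paired with regular fields, and Falach and Segev \cite{FS}
treat irregular domains carried by bi-Lipschitz motions. In the present paper
neither the velocity nor the flow map need have a spatial gradient. On the
other hand the motion is taken as given, as in \cite{Zala}, so that (i) does
not contain the existence theory of \cite{DL}, \cite{Amb}.

The proof of (i) compares the roughness of the velocity with the dimension of a
material surface. This comparison is familiar from the Gauss--Green theorem of
Harrison and Norton \cite{HN} for fixed fractal boundaries, and from the
physical argument for the dimension $7/3$ of turbulent interfaces \cite{SRM}. A
similar condition on the zero set of the velocity is used in \cite{CHR}. The
condition $\alpha +\gamma >1$ is also akin to van Kampen's principle \cite{vK}
that a sufficiently regular flow forces uniqueness of the paths.

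It is known that a rough divergence-free field may have families of paths which
do not preserve volume. After the examples of nonuniqueness by Aizenman
\cite{Aiz} and Depauw \cite{Dep}, such families were found for Sobolev fields
\cite{BCD}, for continuous Sobolev fields \cite{Kum} and for fields with
non-Osgood moduli of continuity \cite{CK}. Pappalettera \cite{Pap} gives a
field with no volume-preserving selection of paths, and \cite{FPR} shows that
the dimension of a transported set can change. These are the results closest to
(ii). To the best of my knowledge they do not provide a fluid motion in the
classical sense, that is, a flow of homeomorphisms with a positive continuous
dilatation, and they give no threshold in the regularity of the flow map.

The dichotomy between (i) and (ii) is analogous to the Onsager threshold for
the conservation of energy \cite{CET}, \cite{Isett}, and (ii) is an
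$h$-principle in the sense of \cite{DS}. Three ideas in its proof are borrowed.
One length scale is active at a time, as in \cite{Dep}, \cite{ACM}. Jacobians
are prescribed by the method of Knothe and Moser \cite{Kno}, \cite{Mos}.
Diffeomorphisms are split into factors with small supports, as in the theory of
diffeomorphism groups \cite{Ban}.

\section{The Eulerian and Lagrangian Pictures of a Rough Motion}

\noindent \textbf{A fluid motion}\hspace{0.2cm}\emph{is a family of
homeomorphisms $X_{t}$ of $E^{3}$ with $X_{0}=\id$, such that $X_{t}(\xi )$,
$X_{t}^{-1}(x)$ and $\partial _{t}X_{t}(\xi )$ are continuous in all variables.}
\vspace{0.2cm}

Its velocity is the continuous field $u$ defined by
\begin{equation}
\partial _{t}X_{t}(\xi )=u(X_{t}(\xi ),t).  \label{velocity}
\end{equation}
The expansion scalar $\theta =\dv u$ is understood as a distribution. The motion
is \emph{of class} $(\alpha ,\beta ,\gamma )$ if $u(\cdot ,t)\in C^{\alpha }$,
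$X_{t}\in C^{\beta }$ and $X_{t}^{-1}\in C^{\gamma }$ on bounded sets, uniformly
in $t$. The exponents always lie in $(0,1)$. A material region is $\Sigma
(t)=X_{t}(\Sigma )$, where $\Sigma $ is a bounded Borel set.

Let $f$ be a locally bounded and $g$ a locally integrable Borel function on
$E^{3}\times [0,1]$. The balance of the quantity $f$ with the source $g$ can be
stated in either picture.\vspace{0.2cm}

\noindent \textbf{The Eulerian balance law}\hspace{0.2cm}\emph{The equation
$\partial _{t}f+\dv(fu)=g$ holds in the sense that, for all $s<t$ and all $C^{1}$
functions $\varphi $ with compact support in $E^{3}\times [0,1]$,}
\begin{equation}
\left[ \int f\varphi \,dV\right] _{s}^{t}=\int_{s}^{t}\!\!\int \left[ f(\partial
_{t}\varphi +u\cdot \nabla \varphi )+g\varphi \right] dV\,dr.  \label{eulerian}
\end{equation}

\noindent \textbf{The Lagrangian balance law for a region $\Sigma $}
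\hspace{0.2cm}\emph{For all $s<t$,}
\begin{equation}
\int_{\Sigma (t)}f\,dV-\int_{\Sigma (s)}f\,dV=\int_{s}^{t}\!\!\int_{\Sigma
(r)}g\,dV\,dr.  \label{lagrangian}
\end{equation}

Equation (\ref{eulerian}) is the usual distributional formulation, with $f$
chosen weakly continuous in time. By mollification it extends to Lipschitz test
functions. The Reynolds transport theorem asserts that (\ref{eulerian}) implies
(\ref{lagrangian}).

\section{The Transport Theorem of Reynolds}

A rough motion has no Jacobian matrix, so the classical order of the proofs is
reversed and the transport theorem comes first. For a bounded open set $\Sigma
$ define
\begin{equation*}
d(x,t)=\operatorname{dist}\left( x,E^{3}\setminus \Sigma (t)\right) ,\quad
W_{\Sigma }(\varepsilon )=\int_{0}^{1}\left| \{x:0<d(x,t)<\varepsilon \}\right|
dt.
\end{equation*}
Let $\omega $ be a nondecreasing modulus of continuity of $u(\cdot ,t)$, uniform
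in $t$, on a closed ball containing all $\Sigma (t)$.

\begin{theorem}[The impermeability of a material surface]
\label{t-surface}For any motion, (\ref{eulerian}) implies (\ref{lagrangian}) for
every bounded open set $\Sigma $ such that
\begin{equation}
\liminf_{\varepsilon \rightarrow 0}\varepsilon ^{-1}\omega (\varepsilon
)W_{\Sigma }(\varepsilon )=0.  \label{thin}
\end{equation}
\end{theorem}

\Proof The function $\min_{\xi \in \partial \Sigma }|x-X_{t}(\xi )|$ is Lipschitz
in $(x,t)$. It equals $d$ on the relatively open set $\{(x,t):x\in \Sigma (t)\}$
and vanishes on the boundary of that set. Hence $d$ is Lipschitz, and it has
compact support.

Let $d$ be positive and differentiable at $(x,t)$, where $0<t<1$. Choose $\xi
\in \partial \Sigma $ with $d(x,t)=|x-X_{t}(\xi )|$. The function $(y,r)\mapsto
|y-X_{r}(\xi )|$ is nowhere less than $d$ and equals it at $(x,t)$, so the two
have the same derivatives there. With $n$ the unit vector along $x-X_{t}(\xi )$,
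this gives
\begin{equation*}
|\partial _{t}d+u\cdot \nabla d|=\left| n\cdot \left[ u(x,t)-u(X_{t}(\xi ),t)
\right] \right| \leq \omega (d).
\end{equation*}
Now take $\varphi =\min \{1,d/\varepsilon \}$ in (\ref{eulerian}). The term with
the derivatives of $\varphi $ is at most a constant times $\varepsilon
^{-1}\omega (\varepsilon )W_{\Sigma }(\varepsilon )$. As $\varepsilon
\rightarrow 0$, $\varphi (\cdot ,t)$ increases to the indicator function of
$\Sigma (t)$, and the other terms converge to those of (\ref{lagrangian}).\QED

In particular, a $C^{\alpha }$ velocity carries no flux through a material
surface of dimension $\Delta <2+\alpha $, where dimension $\Delta $ is understood
as the bound $W_{\Sigma }(\varepsilon )=O(\varepsilon ^{3-\Delta })$.

\begin{theorem}[The Reynolds transport theorem]
\label{t-reynolds}For any motion, (\ref{lagrangian}) for all bounded Borel sets
implies (\ref{eulerian}). Conversely, (\ref{eulerian}) implies
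(\ref{lagrangian}) for all bounded Borel sets if the motion is of class $(\alpha
,\beta ,\gamma )$ with $\alpha >\alpha _{c}$. The same holds for $\alpha =\alpha
_{c}$ if $\omega (\varepsilon )=o(\varepsilon ^{\alpha })$ on every ball.
\end{theorem}

\Proof Consider the signed measures $\nu _{t}(\Sigma )=\int_{\Sigma (t)}f\,dV$
and $\lambda _{t}(\Sigma )=\int_{\Sigma (t)}g\,dV$ on bounded sets. Equation
(\ref{lagrangian}) says that $\nu _{t}-\nu _{s}=\int_{s}^{t}\lambda _{r}dr$. The
function $h_{t}(\xi )=\varphi (X_{t}(\xi ),t)$ is $C^{1}$ in $t$, so the Fubini
theorem gives
\begin{equation*}
\left[ \int h_{r}\,d\nu _{r}\right] _{s}^{t}=\int_{s}^{t}\left( \int \partial
_{r}h_{r}\,d\nu _{r}+\int h_{r}\,d\lambda _{r}\right) dr.
\end{equation*}
By (\ref{velocity}) this is (\ref{eulerian}).

For the converse we have $\omega (\varepsilon )=o(\varepsilon ^{\alpha _{c}})$
under either hypothesis. Fix a cube $Q_{r}$ and consider open boxes $\Sigma
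\subset Q_{r}$ with faces parallel to the coordinate planes.

Suppose that $\alpha _{c}=2/\beta -2$. The boundary of a box is covered by
$O(\varepsilon ^{-2/\beta })$ sets of diameter $\varepsilon ^{1/\beta }$, and
their images under $X_{t}$ have diameter $O(\varepsilon )$. Hence $W_{\Sigma
}(\varepsilon )=O(\varepsilon ^{3-2/\beta })=O(\varepsilon ^{1-\alpha _{c}})$, and
every box satisfies (\ref{thin}).

Suppose that $\alpha _{c}=1-\gamma $. If $0<d(x,t)<\varepsilon $, then
$X_{t}^{-1}(x)$ lies within $H\varepsilon ^{\gamma }$ of a face of the box, where
$H$ is a H\"{o}lder constant of $X_{t}^{-1}$. So $W_{\Sigma }(\varepsilon )$ is
at most the sum, over the six faces $\xi ^{i}=c$, of
\begin{equation*}
w_{i}(c,\varepsilon )=\int_{0}^{1}\left| \left\{ x\in
X_{t}(Q_{r}):|(X_{t}^{-1}(x))^{i}-c|\leq H\varepsilon ^{\gamma }\right\} \right|
dt.
\end{equation*}
By the Fubini theorem, $\int w_{i}(c,\varepsilon )\,dc=O(\varepsilon ^{\gamma })$.
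Choose $\varepsilon _{k}\rightarrow 0$ such that $\sum_{k}\omega (\varepsilon
_{k})\varepsilon _{k}^{\gamma -1}<\infty $. Then $\sum_{k}\varepsilon
_{k}^{-1}\omega (\varepsilon _{k})w_{i}(c,\varepsilon _{k})$ is finite for all $i$
and all $c$ outside a null set. Every box whose faces avoid these exceptional
values satisfies (\ref{thin}).

In both cases Theorem \ref{t-surface} gives (\ref{lagrangian}) for a family of
boxes which is closed under intersection, exhausts $Q_{r}$ and generates its
Borel sets. Both sides of (\ref{lagrangian}) are finite signed measures in
$\Sigma \subset Q_{r}$. They therefore agree on all Borel subsets of $Q_{r}$, and
$r$ is arbitrary.\QED

The choices $f=\rho $ and $f=\rho u^{i}$ give the basic equations of fluid
dynamics.

\begin{corollary}[The equations of continuity and of motion]
Let $\alpha >\alpha _{c}$ and let the density $\rho $ be locally bounded. The
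equation $\partial _{t}\rho +\dv(\rho u)=0$ holds if and only if every material
region conserves its mass. If the force density $g^{i}=\rho F^{i}+\partial
_{j}T^{ij}$ is locally integrable, the Cauchy equation $\partial _{t}(\rho
u^{i})+\dv(\rho u^{i}u)=g^{i}$ holds if and only if every material region obeys
the momentum balance (\ref{lagrangian}).
\end{corollary}

\section{The Euler Expansion Formula}

A function $J_{t}(\xi )$ is called the \emph{dilatation} of a motion if
\begin{equation}
|\Sigma (t)|=\int_{\Sigma }J_{t}\,dV  \label{dilatation}
\end{equation}
for all bounded Borel sets. A H\"{o}lder homeomorphism can map a null set onto a
set of positive volume, so the existence of $J_{t}$ is part of the next
statement.

\begin{theorem}[The Euler expansion formula]
\label{t-euler}Let a motion satisfy either regularity hypothesis of Theorem
\ref{t-reynolds}, and let $\theta $ be a locally bounded Borel function. Then the
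dilatation exists and is given by
\begin{equation}
J_{t}(\xi )=\exp \int_{0}^{t}\theta (X_{r}(\xi ),r)\,dr,  \label{euler}
\end{equation}
so that $dJ/dt=\theta J$ for almost all $t$.
\end{theorem}

\Proof The pair $f=1$, $g=\theta $ satisfies (\ref{eulerian}). By Theorem
\ref{t-reynolds}, the measures $\mu _{t}(\Sigma )=|\Sigma (t)|$ satisfy
\begin{equation*}
\mu _{t}(\Sigma )=|\Sigma |+\int_{0}^{t}\!\!\int_{\Sigma }\theta (X_{r}(\xi
),r)\,d\mu _{r}(\xi )\,dr.
\end{equation*}
The measures $J_{t}\,dV$ defined by (\ref{euler}) solve the same linear equation.
Restrict both to a ball on which $|\theta (X_{r}(\xi ),r)|\leq \Theta $. The
total variation of their difference is at most a constant $c$, uniformly in
$t$. Iterating the equation bounds it by $c(\Theta t)^{k}/k!$ for every $k$, so
it vanishes.\QED

\section{The Decomposition of a Small Compression}

We turn to the construction for $\alpha <\alpha _{c}$. In Chapters 6--8 the letter
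$C$ denotes absolute constants, and a quantity is \emph{small} if it is below a
suitable absolute constant. All diffeomorphisms are smooth. Put
\begin{equation*}
[S]=\Vert S-\id\Vert _{3}+\Vert J_{S}-1\Vert _{3}.
\end{equation*}
Measuring the Jacobian separately prevents a loss of derivatives in the
iteration. Since $J_{SS^{\prime }}=(J_{S}\circ S^{\prime })J_{S^{\prime }}$, the
chain rule gives, for small $[S]$ and $[S^{\prime }]$,
\begin{equation}
\Vert h\circ S\Vert _{3}\leq C\Vert h\Vert _{3},\quad [SS^{\prime }]\leq
C([S]+[S^{\prime }]),\quad [S^{-1}]\leq C[S].  \label{chain}
\end{equation}

Two kinds of maps will be used. A diffeomorphism is \emph{elementary} if it has
the form $\id+\zeta e_{i}$ with $\zeta \in C_{c}^{\infty }(Q)$. A \emph{stirring}
is the time-one map of a smooth, compactly supported, divergence-free field
$w(x,s)$ which vanishes near $s=0$ and $s=1$. The last property can always be
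arranged by a fixed change of the parameter $s$.

\begin{lemma}[A map with a given Jacobian]
\label{l-jacobian}Let $\phi \in C_{c}^{\infty }(Q)$ have integral zero. Then $\phi
=\dv b$ with $b\in C_{c}^{\infty }(Q)$ and $\Vert b\Vert _{0}\leq C\Vert \phi
\Vert _{0}$. If $\Vert \phi \Vert _{0}$ is small, there is a product $K_{\phi
}=S_{1}S_{2}S_{3}$ of elementary maps with Jacobian $1+\phi $, and $K_{0}=\id$. If
$\Vert \phi \Vert _{3}$ is small, then $[S_{i}]\leq C\Vert \phi \Vert _{3}$. If
$\phi $ depends smoothly on $s\in [0,1]$ and has a small $C^{2}$ norm in $(x,s)$,
the same norm of $K_{\phi }-\id$ is at most $C$ times that of $\phi $.
\end{lemma}

\Proof Fix $\eta \in C_{c}^{\infty }(-1,1)$ with integral one. Put $\phi _{0}=0$,
$\phi _{3}=\phi $ and
\begin{equation*}
\phi _{1}=\phi -\eta (x^{1})\int \phi \,dx^{1},\quad \phi _{2}=\phi -\eta
(x^{1})\eta (x^{2})\iint \phi \,dx^{1}dx^{2}.
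\end{equation*}
Then $\phi _{i}-\phi _{i-1}$ has integral zero on every line parallel to $e_{i}$.
Its primitive along these lines is the required $b^{i}$.

Let $F_{i,h}(x)=x+e_{i}\int_{-\infty }^{x^{i}}h\,dx^{i}$, with no summation. For
small $\Vert h\Vert _{0}$ this is a diffeomorphism with Jacobian $1+h$. The maps
$F_{i,\phi _{i-1}}$ and $F_{i,\phi _{i}}$ agree outside a compact subset of $Q$.
Hence $S_{i}=F_{i,\phi _{i-1}}^{-1}F_{i,\phi _{i}}$ is elementary, and
\begin{equation*}
J_{S_{i}}=\frac{1+\phi _{i}}{1+\phi _{i-1}\circ S_{i}}.
\end{equation*}
By induction $S_{1}\cdots S_{i}$ has Jacobian $1+\phi _{i}$. The estimates follow
from these explicit formulae by the chain rule.\QED

\begin{lemma}[A small volume-preserving map is a stirring]
\label{l-stirring}Let $B$ be a diffeomorphism supported in $Q$, with $J_{B}=1$ and
$\Vert B-\id\Vert _{3}$ small. Then $B$ is a stirring whose field is supported in
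$Q$ and has $C^{1}$ norm in $(x,s)$ at most $C\Vert B-\id\Vert _{3}$.
\end{lemma}

\Proof Put $B_{s}=\id+s(B-\id)$ and $\phi _{s}=J_{B_{s}}-1$. The function $\phi
_{s}$ has integral zero and vanishes for $s=0,1$. Its $C^{2}$ norm in $(x,s)$ is
at most $C\Vert B-\id\Vert _{3}$. The path $B_{s}K_{\phi _{s}}^{-1}$ joins $\id$
to $B$ and has Jacobian one. Its difference from $\id$ obeys the same $C^{2}$
bound, so its velocity is the required field.\QED

Let $R\geq 1$ be the absolute constant of Lemma \ref{l-mixing} below, whose proof
does not use the present chapter's lemmas.\vspace{0.2cm}

\noindent \textbf{A layer of scale $\ell $ and size $\delta $}\hspace{0.2cm}
\emph{is a finite, possibly empty, product of maps $x\mapsto p+\ell
S_{p}((x-p)/\ell )$, where each $S_{p}$ is elementary with $[S_{p}]\leq \delta $
and the cubes $p+\ell Q_{R+1}$ are pairwise disjoint. These cubes are the cells
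of the layer.}\vspace{0.2cm}

\begin{lemma}[The decomposition into layers]
\label{l-layers}There is an absolute integer $L$ with the following property. Let
$\psi =\dv b$ with $b\in C_{c}^{\infty }(E^{3})$, and suppose that
\begin{equation}
\epsilon =\ell ^{-1}\Vert b\Vert _{0}+\sum_{k=0}^{3}\ell ^{k}\Vert \nabla ^{k}\psi
\Vert _{0}  \label{epsilon}
\end{equation}
is small. Then there are layers $T_{1},\dots ,T_{L}$ of scale $\ell $ and size
$C\epsilon $ such that $T_{L}\cdots T_{1}$ has Jacobian $1+\psi $. The centres of
their cells lie within $\ell $ of the support of $b$. Every partial product
$G=T_{k}\cdots T_{1}$ satisfies $[\ell ^{-1}G(\ell \,\cdot )]\leq C\epsilon $.
\end{lemma}

\Proof By scaling take $\ell =1$. Let $\chi _{p}$, $p\in \frac{1}{2}\mathbb{Z}^{3}$,
be a smooth partition of unity by translates of one function, with $\chi _{p}$
supported in $p+Q_{1/2}$. Fix $\eta \in C_{c}^{\infty }(Q_{1/2})$ with integral
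one, and put
\begin{align*}
m_{pp^{\prime }}& =\int b\cdot (\chi _{p}\nabla \chi _{p^{\prime }}-\chi
_{p^{\prime }}\nabla \chi _{p})\,dV, \\
\psi _{p}(x)& =\chi _{p}(x)\psi (x)-\sum_{p^{\prime }}m_{pp^{\prime }}\,\eta
\left( x-\frac{p+p^{\prime }}{2}\right) .
\end{align*}
Since $m_{pp^{\prime }}$ is antisymmetric, $\sum_{p}\psi _{p}=\psi $. Since
$\sum_{p^{\prime }}m_{pp^{\prime }}=\int \chi _{p}\psi \,dV$, each $\psi _{p}$ has
integral zero. It is supported in $p+Q_{3/4}$ and satisfies $\Vert \psi _{p}\Vert
_{3}\leq C\epsilon $. It vanishes unless the supports of $\chi _{p}$ and $b$ meet,
and only such points $p$ are kept.

Divide the lattice into an absolute number of classes so that the cubes
$p+Q_{R+1}$ within each class are disjoint. Treat the classes in turn, starting
from $G=\id$. Suppose that $[G]\leq C\epsilon $ and that $J_{G}-1$ is the sum of
the $\psi _{p}$ over the classes already treated. For $p$ in the next class put
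$\phi _{p}=(\psi _{p}/J_{G})\circ G^{-1}$. This function has integral zero and
$C^{3}$ norm at most $C\epsilon $. It is supported in $p+Q$, because $G$ moves
points by less than $1/4$.

Lemma \ref{l-jacobian}, applied in each cube $p+Q$, gives three layers whose
product $K$ has Jacobian $1+\sum \phi _{p}$. Then $J_{KG}=J_{G}+\sum \psi _{p}$,
both sums being over the new class. Also $[KG]\leq C\epsilon $ by (\ref{chain}).
The number of steps is absolute, and so are the final constants.\QED

\section{The Replacement of Compression by Mixing}

A compression requires a long displacement only if the fluid to be compressed
is far from the fluid to be expanded. Mixing brings the two together. The next
lemma reduces the required displacement by a factor $M^{2}$ while stretching
lengths only by a factor $M$. This ratio produces the exponent $2/\beta -2$ in
(\ref{critical}).

\begin{lemma}[The mixing map]
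\label{l-mixing}There is an absolute constant $R\geq 1$ such that for every $M\geq
1$ there is a stirring $P$, with field supported in $Q_{R}$, which satisfies
\begin{equation}
\Lip P\leq CM,\quad \Vert \nabla ^{k}P^{-1}\Vert _{0}\leq CM^{2k},\quad k=1,2,3.
\label{mixing-bounds}
\end{equation}
Moreover, for every $\zeta \in C_{c}^{\infty }(Q)$ there is $b\in C_{c}^{\infty
}(Q_{R})$ with
\begin{equation}
(\partial _{1}\zeta )\circ P^{-1}=\dv b,\quad \Vert b\Vert _{0}\leq CM^{-2}\Vert
\zeta \Vert _{2}.  \label{mixing-flux}
\end{equation}
\end{lemma}

\Proof We work first on $\mathcal{N}=(\mathbb{R}/4\mathbb{Z})^{2}\times (-2,2)$,
which contains $Q_{3/2}$. Let $h$ be smooth and 4-periodic with $h(y)=y$ on
$[-1,1]$. Let $\chi \in C_{c}^{\infty }(-2,2)$ equal one on $[-1,1]$. The double
shear
\begin{equation*}
P_{M}(x)=\left( x^{1}+M\chi (x^{3})h(x^{2}),\;x^{2}+M\chi
(x^{3})x^{3},\;x^{3}\right)
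\end{equation*}
is joined to the identity by the volume-preserving maps $P_{sM}$. Its first
derivatives are $O(M)$. Solving successively for $x^{3}$, $x^{2}$ and $x^{1}$
shows that the $k$-th derivatives of its inverse are $O(M^{k+1})$. This gives
(\ref{mixing-bounds}) for $P_{M}$.

Let $\zeta _{0}$ be $\zeta $ minus its mean over the circle of $x^{1}$. Let $I$ be
the inverse of $\partial _{1}$ on functions with zero mean over that circle. Put
\begin{gather*}
D=M^{-1}\partial _{2}-M^{-2}\partial _{3},\quad z=(1,-M^{-1},M^{-2}), \\
c_{1}=\zeta _{0}+ID\zeta _{0},\quad c_{2}=(ID)^{2}\zeta _{0}.
\end{gather*}
Then $\Vert c_{1}\Vert _{0}\leq C\Vert \zeta \Vert _{2}$, $\Vert c_{2}\Vert
_{0}\leq CM^{-2}\Vert \zeta \Vert _{2}$, and
\begin{equation*}
\dv(c_{1}z+c_{2}e_{1})=(\partial _{1}-D)(\zeta _{0}+ID\zeta _{0})+DID\zeta
_{0}=\partial _{1}\zeta .
\end{equation*}
Both $c_{1}$ and $c_{2}$ are supported where $|x^{2}|<1$ and $|x^{3}|<1$. There
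$P_{M}(x)=(x^{1}+Mx^{2},x^{2}+Mx^{3},x^{3})$, whose differential sends $z$ to
$M^{-2}e_{3}$ and fixes $e_{1}$. The push-forward by a volume-preserving map
commutes with the divergence. Hence (\ref{mixing-flux}) holds on $\mathcal{N}$
with
\begin{equation*}
b=\left( M^{-2}c_{1}e_{3}+c_{2}e_{1}\right) \circ P_{M}^{-1}.
\end{equation*}

It remains to find one volume-preserving embedding $\Phi :\mathcal{N}\rightarrow
E^{3}$ which is the identity on $Q$. The polar map
\begin{equation*}
\Pi (y,r)=\sqrt{4r/\pi }\left( \cos \frac{\pi y}{2},\sin \frac{\pi y}{2}\right)
,\quad y\in \mathbb{R}/4\mathbb{Z},\quad r>0,
\end{equation*}
preserves area. Replace $(x^{2},x^{3})$ by $(y^{2},y^{3})=\Pi (x^{2},x^{3}+3)$, so
that $|y^{2}|<3$. Then replace $(x^{1},y^{2})$ by $\Pi (x^{1},y^{2}+4)$. After a
reflection, if needed, this is an embedding $\Phi _{0}$ with Jacobian one.

The restriction of $\Phi _{0}$ to $Q_{3/2}$ is joined to the inclusion by
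volume-preserving embeddings. Indeed, the maps $s^{-1}(\Phi _{0}(sx)-\Phi
_{0}(0))+s\Phi _{0}(0)$ join it to a linear map, and $SL(3,\mathbb{R})$ is
connected. The velocity of this path is divergence-free on the moving image of
the cube, so it has a vector potential there by the Poincar\'{e} lemma. Cut off
the potential outside the moving image of $Q$. The flow of its curl gives a
volume-preserving diffeomorphism $\Psi $ of $E^{3}$ equal to $\Phi _{0}$ on $Q$.

Take $\Phi =\Psi ^{-1}\Phi _{0}$, extend $P=\Phi P_{M}\Phi ^{-1}$ by the identity,
and push $b$ forward by $\Phi $. All supports lie in a compact subset of
$\mathcal{N}$ which does not depend on $M$. The estimates therefore change only
by absolute factors, and the image of this subset lies in some $Q_{R}$.\QED

\begin{theorem}[The replacement of a layer]
\label{t-replace}There is an absolute constant $C_{0}\geq 1$ with the following
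property. Let $M\geq 1$, let $N$ be a positive integer, and suppose that $\Lambda
=NM^{2}\geq R+2$. Then there are $\delta _{0}>0$, $C_{1}$ and an integer $m\leq
C_{0}N$, depending only on $M$ and $N$, such that every layer $S$ of scale $\ell $
and size $\delta \leq \delta _{0}$ is exactly a product
\begin{equation}
S=A_{m}T_{m}A_{m-1}\cdots A_{1}T_{1}A_{0},  \label{word}
\end{equation}
where:

(a) each $T_{k}$ is a layer of scale $\ell /\Lambda $ and size $\delta /2$ whose
cells lie in the cells of $S$;

(b) each $A_{k}$ is a stirring whose field $w$ is supported in the cells of $S$
and satisfies $|w|+|\partial _{s}w|+\ell |\nabla w|\leq C_{1}\ell $;

(c) for $1\leq k\leq m$, the product $G_{k}=A_{k-1}T_{k-1}\cdots A_{0}$ of the
factors preceding $T_{k}$ satisfies
\begin{equation*}
\Lip G_{k}\leq C_{0}M,\quad \Lip G_{k}^{-1}\leq C_{0}M^{2},\quad |\ln
J_{G_{k}}|\leq C_{0}\delta .
\end{equation*}
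\end{theorem}

\Proof The cells are disjoint and $m$ will be the same for all of them, so they
can be treated simultaneously. After a translation, a scaling and a permutation
of the axes we may assume that $\ell =1$ and $S=\id+\zeta e_{1}$.

Let $n=\kappa N$, where the absolute integer $\kappa $ is chosen below. Put
$U_{j}=\id+(j/n)\zeta e_{1}$ and $S_{j}=U_{j}U_{j-1}^{-1}$. Then $S=S_{n}\cdots
S_{1}$ and $S_{j}=\id+\zeta _{j}e_{1}$, with
\begin{equation*}
\zeta _{j}=\frac{1}{n}\zeta \circ U_{j-1}^{-1},\quad J_{S_{j}}-1=\partial
_{1}\zeta _{j}=\frac{1}{n}\left( \frac{J_{S}-1}{J_{U_{j-1}}}\right) \circ
U_{j-1}^{-1}.
\end{equation*}
Since $[U_{j}]\leq \delta $, (\ref{chain}) gives $[S_{j}]\leq C\delta /n$.

By Lemma \ref{l-mixing}, $\psi _{j}=(J_{S_{j}}-1)\circ P^{-1}$ is the divergence
of a field supported in $Q_{R}$ and bounded by $CM^{-2}\delta /n$. Also $\Vert
\nabla ^{k}\psi _{j}\Vert _{0}\leq CM^{2k}\delta /n$ for $k\leq 3$. At the scale
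$1/\Lambda $ the quantity (\ref{epsilon}) therefore satisfies
\begin{equation*}
\epsilon \leq \frac{C\delta }{n}\left( \frac{\Lambda }{M^{2}}+\sum_{k=0}^{3}
\frac{M^{2k}}{\Lambda ^{k}}\right) \leq \frac{C\delta }{\kappa }.
\end{equation*}
Choose $\kappa $ so that Lemma \ref{l-layers} gives layers of size $\delta /2$.
Their cells lie in $Q_{R+1}$, because $\Lambda \geq R+2$. Let $T^{(j)}$ be the
product of these $L$ layers.

The map $P^{-1}T^{(j)}P$ has Jacobian $1+\psi _{j}\circ P=J_{S_{j}}$. Hence
\begin{equation}
S_{j}=B_{j}P^{-1}T^{(j)}P,  \label{cycle}
\end{equation}
where $B_{j}$ has Jacobian one and is supported in $Q_{R+1}$. Since $P$ is a fixed
smooth map, $\Vert B_{j}-\id\Vert _{3}\leq c(M,N)\delta $. For a suitable $\delta
_{0}(M,N)$, Lemma \ref{l-stirring} rescaled to $Q_{R+1}$ shows that $B_{j}$ is a
stirring whose field has $C^{1}$ norm at most one.

Multiplying the identities (\ref{cycle}) gives (\ref{word}) with $m=\kappa LN$.
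Each $A_{k}$ is one of $\id$, $P$, $PB_{j}P^{-1}$ and $B_{n}P^{-1}$. Running at
most three fields in succession proves (b). Finally, the completed cycles
multiply exactly to $U_{j-1}$, so each $G_{k}$ has the form $GPU_{j-1}$. Here $G$
is a partial product, possibly empty, of the layers of $T^{(j)}$. The maps
$G^{\pm 1}$ and $U_{j-1}^{\pm 1}$ have Lipschitz constants at most $2$ and
Jacobians within $C\delta $ of one. Now (c) follows from (\ref{mixing-bounds}).
\QED

The constant $C_{1}$ may be very large, but it will enter the iteration only
once. The factors which accumulate are those of (c), and $C_{0}$ does not depend
on $M$ or $N$.

\section{The Expansion of a Fluid with Zero Expansion Scalar}

\begin{theorem}[The approximation of an arbitrary motion]
\label{t-flexible}Let $\alpha <\alpha _{c}$ and $\varepsilon >0$. Let $Y_{t}$ be a
smooth family of diffeomorphisms with $Y_{0}=\id$, supported in a fixed compact
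subset of an open cube. Then there is a motion $X_{t}$ of class $(\alpha ,\beta
,\gamma )$, supported in that cube, with the following properties.

(a) Its velocity $u$ is $C^{\alpha }$ in $(x,t)$. For every $t$ the field $u(\cdot
,t)$ is smooth, and $\dv u=0$ everywhere.

(b) $X_{1}=Y_{1}$, and $\Vert X_{t}-Y_{t}\Vert _{C^{\beta }}+\Vert
X_{t}^{-1}-Y_{t}^{-1}\Vert _{C^{\gamma }}<\varepsilon $ for all $t$.

(c) It has a positive dilatation $J_{t}(\xi )$, continuous in $(\xi ,t)$, and $|\ln
J_{t}-\ln J_{Y_{t}}|<\varepsilon $ everywhere.

(d) If $\alpha \geq 1/2$, the acceleration $\partial _{t}u+(u\cdot \nabla )u$
exists everywhere and is continuous.
\end{theorem}

\Proof By a translation and a scaling we may take the cube to be $Q$.

\emph{The parameters.} Choose $\alpha ^{\prime }$ with $\alpha <\alpha ^{\prime
}<\alpha _{c}$. For an integer $N$ put $\Lambda =N^{1/(1-\alpha ^{\prime })}$ and
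$M=\Lambda ^{\alpha ^{\prime }/2}$, so that $\Lambda =NM^{2}$. Consider
\begin{align*}
q_{1}& =(2m+1)\Lambda ^{\alpha -1}\leq 3C_{0}\Lambda ^{\alpha -\alpha ^{\prime }},
\\
q_{2}& =(C_{0}M)^{\beta }\Lambda ^{\beta -1}=C_{0}^{\beta }\Lambda ^{\beta
(1+\alpha ^{\prime }/2)-1}, \\
q_{3}& =C_{0}M^{2}\Lambda ^{\gamma -1}=C_{0}\Lambda ^{\alpha ^{\prime }+\gamma -1}.
\end{align*}
By (\ref{critical}), all three exponents of $\Lambda $ on the right are negative.
Fix $N$ so large that $q_{1},q_{2},q_{3}<1$ and $\Lambda \geq R+2$. This fixes $m$,
$C_{1}$ and $\delta _{0}$. The remaining parameters are $\delta \leq \delta _{0}$,
a length $\ell _{0}\leq 1$ and an integer $n_{0}$, which is chosen last.

\emph{The first approximation.} Divide $[0,1]$ into $n_{0}$ equal intervals
$[t_{j-1},t_{j}]$. The increments $S_{j}=Y_{t_{j}}Y_{t_{j-1}}^{-1}$ satisfy
$[S_{j}]=O(1/n_{0})$. By the construction in Lemma \ref{l-jacobian}, $J_{S_{j}}-1$
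is the divergence of a field of size $O(1/n_{0})$ supported in a fixed compact
subset of $Q$. Let $\ell _{0}$ be sufficiently small and then $n_{0}$ sufficiently
large. Lemmas \ref{l-layers} and \ref{l-stirring} give $S_{j}=BT_{L}\cdots T_{1}$.
Here $B$ is a stirring in $Q$, and the $T_{k}$ are layers of scale $\ell _{0}$ and
size $\delta $ whose closed cells lie in $Q$.

Give each of these $L+1$ factors, in order, a time slot of length $\tau
_{0}=1/(n_{0}(L+1))$. Perform a stirring by its field, rescaled in time to fit
the slot. Perform a layer $T$ by the path $\id+\sigma (s)(T-\id)$, where $\sigma $
is a fixed smooth function rising from $0$ to $1$ and constant near both ends.
This defines a smooth motion $X^{0}$ with $X_{1}^{0}=Y_{1}$. For fixed $\ell _{0}$,
the maps $(X_{t}^{0})^{\pm 1}$ tend to $Y_{t}^{\pm 1}$ in $C^{1}$ as
$n_{0}\rightarrow \infty $, uniformly in $t$. In particular we may assume that
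their Lipschitz constants are bounded in terms of $Y$ alone.

\emph{The iteration.} Put $\ell _{n}=\ell _{0}\Lambda ^{-n}$ and $\tau _{n}=\tau
_{0}(2m+1)^{-n}$. Suppose that the smooth motion $X^{n}$ consists of stirrings and
of layers of scale $\ell _{n}$ and size $2^{-n}\delta $, each layer having a slot
of length $\tau _{n}$. Let $Z_{n}$ be the union of the closed slots of these
layers. To obtain $X^{n+1}$, replace each layer by the product (\ref{word}) and
divide its slot equally among the $2m+1$ factors. Since (\ref{word}) is an exact
identity, $X_{t}^{n+1}=X_{t}^{n}$ for $t\notin Z_{n}$ and at the ends of the slots.
In particular $X_{1}^{n}=Y_{1}$ for all $n$.

\emph{The convergence of the flow maps.} Consider a slot of a layer of $X^{n}$,
and let $X_{\ast }$ be the value of $X^{n}$ at its beginning. By construction
$X_{\ast }$ is a value of $X^{0}$ followed by $n$ maps of the type $G_{k}$ of
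Theorem \ref{t-replace}(c). Therefore
\begin{equation*}
\Lip X_{\ast }\leq C^{\prime }(C_{0}M)^{n},\quad \Lip X_{\ast }^{-1}\leq C^{\prime
}(C_{0}M^{2})^{n}.
\end{equation*}
Here and below $C^{\prime }$ may depend on $Y$, $M$ and $N$, but not on $n$, $\delta
$, $\ell _{0}$ or $n_{0}$.

During the slot, $X_{t}^{n}$ and $X_{t}^{n+1}$ both have the form $HX_{\ast }$. The
map $H$ is a product of at most one $G_{k}$, one layer and one stirring, the last
two possibly incomplete. So $\Lip H^{\pm 1}\leq C^{\prime }$ and $|\ln J_{H}|\leq
C2^{-n}\delta $. Moreover $H$ maps each cell of the layer to itself and fixes all
other points, so $\Vert H^{\pm 1}-\id\Vert _{0}\leq C\ell _{n}$.

It follows that $X_{t}^{n+1}-X_{t}^{n}$ is bounded by $C\ell _{n}$ and has
Lipschitz constant at most $C^{\prime }(C_{0}M)^{n}$. For the difference of the
inverses the two bounds are $C^{\prime }(C_{0}M^{2})^{n}\ell _{n}$ and $C^{\prime
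}(C_{0}M^{2})^{n}$. The $C^{\beta }$ seminorm of a function $h$ is at most $(2\Vert
h\Vert _{0})^{1-\beta }(\Lip h)^{\beta }$, and similarly for $\gamma $. Hence, for
all $t$,
\begin{align}
\Vert X_{t}^{n+1}-X_{t}^{n}\Vert _{C^{\beta }}& \leq C^{\prime }\ell _{0}^{1-\beta
}q_{2}^{n},  \notag \\
\Vert (X_{t}^{n+1})^{-1}-(X_{t}^{n})^{-1}\Vert _{C^{\gamma }}& \leq C^{\prime }\ell
_{0}^{1-\gamma }q_{3}^{n},  \label{cauchy} \\
\Vert \ln J_{X_{t}^{n+1}}-\ln J_{X_{t}^{n}}\Vert _{0}& \leq C2^{-n}\delta .  \notag
\end{align}
The three sequences converge uniformly in $t$. The first two limits are
continuous in all variables and inverse to each other, so they define
homeomorphisms $X_{t}$. Let $\ln J_{t}$ be the third limit. For continuous
compactly supported $h$, the identity $\int (h\circ
X_{t}^{n})J_{X_{t}^{n}}\,dV=\int h\,dV$ passes to the limit, which proves
(\ref{dilatation}). Summing (\ref{cauchy}) gives (b) and (c), once $\delta $ and
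$\ell _{0}$ are sufficiently small and $n_{0}$ is sufficiently large.

\emph{The convergence of the velocities.} All parameters are now fixed, and
$C^{\prime \prime }$ denotes constants independent of $n$. The velocity of $X^{n}$
is $u_{0}+\dots +u_{n}+v_{n}$. Here $u_{k}$ is the smooth divergence-free field of
the stirrings which first appear in $X^{k}$, and $v_{n}$ is the velocity of the
layers. By Theorem \ref{t-replace}(b),
\begin{equation}
|v_{n}|+|u_{n+1}|+\ell _{n}|\nabla u_{n+1}|+\tau _{n}|\partial _{t}u_{n+1}|\leq
C^{\prime \prime }\frac{\ell _{n}}{\tau _{n}}\leq C^{\prime \prime }q_{1}^{n}\ell
_{n}^{\alpha }.  \label{speed}
\end{equation}
In particular $\ell _{n}\leq C^{\prime \prime }\tau _{n}$. Interpolation bounds the
$C^{\alpha }$ norm of $u_{n+1}$ in $(x,t)$ by $C^{\prime \prime }q_{1}^{n}$. Thus
$u=\sum u_{n}$ is $C^{\alpha }$, and the velocities of the $X^{n}$ converge to it
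uniformly. Passing to the limit in the equations of the paths gives
\begin{equation*}
X_{t}(\xi )=\xi +\int_{0}^{t}u(X_{r}(\xi ),r)\,dr
\end{equation*}
for every $\xi $ and $t$. So $X$ is a motion with velocity $u$.

The sets $Z_{n}$ are closed and decreasing. Let $Z$ be their intersection. The
field $u_{n}$ vanishes for $t\in Z_{n}$ and, if $n\geq 1$, for $t\notin Z_{n-1}$.
Hence $u(\cdot ,t)=0$ for $t\in Z$, while near any other instant $u$ is a finite
sum of smooth divergence-free fields. This proves (a).

Finally, at each instant at most one $u_{n}$ is nonzero. By (\ref{speed}),
\begin{equation*}
|\partial _{t}u_{n+1}|+|(u_{n+1}\cdot \nabla )u_{n+1}|\leq C^{\prime \prime }\ell
_{n}\tau _{n}^{-2}\leq C^{\prime \prime }q_{1}^{2n}\ell _{n}^{2\alpha -1}.
\end{equation*}
For $\alpha \geq 1/2$ the series for $\partial _{t}u$ and $(u\cdot \nabla )u$
therefore converge uniformly, which proves (d).\QED

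Since $|Z_{n+1}|\leq |Z_{n}|/2$, the set $Z$ has measure zero. The volume of a
material region is continuous in time and constant on each interval of the
complement of $Z$. It changes in the manner of the Cantor function, although
every particle path is continuously differentiable.

\begin{corollary}[The sharpness of the threshold]
\label{c-sharp}If $\alpha <\alpha _{c}$, there is a motion of class $(\alpha ,\beta
,\gamma )$ with $\theta =0$ and $X_{1}(\xi )=2\xi $ on $Q$. For this motion the
expansion formula and the transport theorem fail, and the equation of
continuity does not imply the conservation of mass. The dimension $2+\alpha $
stated after Theorem \ref{t-surface} cannot be increased.
\end{corollary}

\Proof Apply Theorem \ref{t-flexible} to the flow of the field $(\ln 2)x$, cut off
outside $Q_{3}$. The volume of $Q$ is multiplied by $8$, contrary to
(\ref{euler}). The density $f=\rho =1$ satisfies (\ref{eulerian}) with $g=0$, but
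not (\ref{lagrangian}). Given $\Delta \in (2+\alpha ,3)$, take $\beta =2/\Delta $
and $\gamma <1-\alpha $. Then $\alpha <\alpha _{c}$, and $W_{Q}(\varepsilon
)=O(\varepsilon ^{3-\Delta })$ by the covering argument of Theorem
\ref{t-reynolds}.\QED

\section{The Averaged Expansion and Its Physical Status}

For a material region of positive volume, define the average and the scale
factor by
\begin{equation*}
\langle f\rangle =\frac{1}{|\Sigma (t)|}\int_{\Sigma (t)}f\,dV,\quad a_{\Sigma
}(t)=\left( \frac{|\Sigma (t)|}{|\Sigma |}\right) ^{1/3}.
\end{equation*}
The identities of Buchert and Ehlers \cite{BE} for smooth motions extend to the
whole range above the threshold.

\begin{corollary}[The commutation rule]
\label{c-average}Under the hypotheses of Theorem \ref{t-euler}, let $f$ satisfy
(\ref{eulerian}), and define its material derivative by $\dot{f}=g-\theta f$. Then
for almost all $t$
\begin{equation}
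3\frac{\dot{a}_{\Sigma }}{a_{\Sigma }}=\langle \theta \rangle ,\quad \frac{d}{dt}
\langle f\rangle -\langle \dot{f}\rangle =\langle \theta f\rangle -\langle \theta
\rangle \langle f\rangle .  \label{commutation}
\end{equation}
\end{corollary}

\Proof By Theorem \ref{t-reynolds}, the functions $\int_{\Sigma (t)}f\,dV$ and
$|\Sigma (t)|$ are absolutely continuous, with derivatives $\int_{\Sigma (t)}g\,dV$
and $\int_{\Sigma (t)}\theta \,dV$. The second function is positive by Theorem
\ref{t-euler}. Differentiating its logarithm and the quotient of the two gives
(\ref{commutation}).\QED

\begin{corollary}[The independence of the two expansion laws]
\label{c-hubble}Let $\alpha <\alpha _{c}$ and $\varepsilon >0$. Let $a(t)$ and
$\tilde{a}(t)$ be any smooth positive functions with $a(0)=\tilde{a}(0)=1$. There
is a motion of class $(\alpha ,\beta ,\gamma )$, equal to the Hubble flow $a(t)\xi
$ outside a bounded set, such that $\theta =3\dot{a}/a$ everywhere, while
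\begin{equation*}
\left| \ln a_{\Sigma }(t)-\ln \tilde{a}(t)\right| <\varepsilon ,\quad a_{\Sigma
}(1)=\tilde{a}(1)
\end{equation*}
for all $t$ and all Borel sets $\Sigma \subset Q$ of positive volume.
\end{corollary}

\Proof Cutting off the field $x\,\frac{d}{dt}\ln (\tilde{a}/a)$ outside a large
cube gives a smooth flow with $Y_{t}(\xi )=(\tilde{a}/a)\xi $ on $Q$. Let $X$ and
$u$ be given by Theorem \ref{t-flexible}. The motion $a(t)X_{t}$ has the velocity
$(\dot{a}/a)x+a\,u(x/a,t)$, whose divergence is $3\dot{a}/a$. Its dilatation is
$a^{3}J_{t}$, and $a^{3}J_{Y_{t}}=\tilde{a}^{3}$ on $Q$. The assertions follow from
parts (b) and (c) of that theorem.\QED

For example, the expansion scalar can be exactly that of an Einstein--de Sitter
universe while all comoving regions in $Q$ follow an exponential law as closely
as desired. It is argued in \cite{Zala} that a transport formula carries the
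same information as the corresponding differential law. The results above
confirm this for $\alpha >\alpha _{c}$. For $\alpha <\alpha _{c}$ the law for
material regions is strictly stronger. At the Kolmogorov exponent $\alpha =1/3$
the two are equivalent if $\beta >6/7$ or $\gamma >2/3$, and they are not
equivalent in general if $\beta <6/7$ and $\gamma <2/3$. The critical dimension of
a material surface is then $7/3$, the value proposed on physical grounds in
\cite{SRM}.

These statements are kinematic, like the classical theorems which they extend.
For $\alpha \geq 1/2$ the velocity of Theorem \ref{t-flexible} solves the
incompressible Euler equations pointwise, with constant pressure and a
continuous external force. It is not claimed to solve the equations of a fluid
moving under its own gravity alone. Its gradient cannot be integrable in space
and time when $J\not\equiv 1$. Indeed, $1$ and $1/(J_{t}\circ X_{t}^{-1})$ are then
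two bounded solutions of the equation of continuity with the same initial data,
which \cite{DL} excludes for such fields. Whether the same anomalous expansion
occurs for weak solutions of the Euler--Poisson system remains open.

\end{document}
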